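# Dynamical scaling and complete gelation in exchange-driven growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2003 Ben-Naim and Krapivsky predicted the phase diagram of exchange-driven growth with kernel $j^\mu k^\nu+j^\nu k^\mu$. Their scaling prediction has been proved only for $\mu=\nu$, where a time change makes the equation linear. We prove it for all $0\le\mu<\nu\le2$. Every maximal solution with finite second moment converges, after rescaling, to a single profile and obeys an exact growth law. For $\mu+\nu>3$ this happens in finite time, and all the mass is lost at the instant the second moment blows up. The result depends only on the large-size asymptotics of the kernel. For $\mu>1$, which includes the whole gelling range, it also covers the continuous generalized model.

## 1. Introduction

### Background

The exchange-driven growth (EDG) equations with a symmetric kernel $K$ are
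$$\dot c_k=b_{k+1}-2b_k+b_{k-1}\quad(k\ge1),\qquad b_k=c_k\sum_{j\ge1}K(k,j)c_j,\qquad b_0=0 .$$
Ben-Naim and Krapivsky [1] considered
$$K_*(x,y)=x^\mu y^\nu+x^\nu y^\mu,\qquad \mu\le\nu .$$
For $\nu\le2$ and $(\mu,\nu)\ne(2,2)$ they predicted:

- self-similar growth for all time if $\mu+\nu\le3$;
- self-similar blow-up followed by complete gelation if $\mu+\nu>3$;
- a profile with the universal tail $x^{-5}$ if $\nu=2$.

For $\nu>2$ they predicted instantaneous gelation.

To my knowledge, the best previous rigorous results are as follows.

- Esentürk [3] and Si and Giri [7] proved global existence for $\nu\le2$, $\mu+\nu\le3$, and non-existence for $\nu>2$. Esentürk conjectured finite-time loss of mass in the remaining range.
- Si and Giri [7] proved finite-time blow-up of moments on the edge $\nu=2$, $\mu>1$.
- Lam and Schlichting [5] proved moment blow-up on the same edge for the continuous generalized model (CGEDG), under a largeness condition on the data. They asked whether moment blow-up is equivalent to loss of mass.
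- Eichenberg and Schlichting [2] proved self-similarity, including at the gelation time, for the product kernels $\mu=\nu<2$. Their proof rests on a linearizing time change, which is not available when $\mu\ne\nu$.

### Setting

Throughout, $0\le\mu\le\nu\le2$ with $(\mu,\nu)\neq(0,0),(2,2)$, and
$$\varepsilon=2-\nu,\qquad\delta=2-\mu,\qquad\theta=\nu-\mu,\qquad h=\mu+\nu .$$
The size space is $E=\mathbb N_0$ (the *lattice case*) or $E=[0,\infty)$ (the *continuum case*). **In the continuum case we assume $\mu>1$.**

Let $K(x,y,dz)=K(y,x,dz)$ be a measurable family of finite measures on $E\cap(0,x\wedge y]$. It gives the rate at which clusters of sizes $x$ and $y$ exchange the mass $z$. With $\Delta_zf(x)=f(x+z)-2f(x)+f(x-z)$, the equation is
$$\langle f,c_t\rangle=\langle f,c_0\rangle+\int_0^t\!\!\iiint\Delta_zf(x)\,K(x,y,dz)\,c_\tau(dx)\,c_\tau(dy)\,d\tau,\qquad f\in C_b(E).\tag{1}$$
Put $V(x,y)=\int z^2K(x,y,dz)$. We use three hypotheses.

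- **(A1)** $\int(1+z^3)K(x,y,dz)\le CK_*(1+x,1+y)$.
- **(A2)** For every $x_0>0$, $\inf\{V/K_*: x,y\in E,\ x,y\ge x_0\}>0$.
- **(A3)** $V/K_*\to1$ as $x\wedge y\to\infty$.

They hold for EDG with kernel $K_*$. They also hold for the CGEDG kernels
$$K_*(1\vee x,1\vee y)\,\varphi(z)\,1_{z\le x\wedge y}\,dz$$
if $\int(1+z^3)\varphi<\infty$, $\int z^2\varphi=1$ and $0\in\operatorname{supp}\varphi$.

Write $M_s=\int_{(0,\infty)}x^s\,dc$. A *solution* on $[0,T)$ is a family of nonnegative measures satisfying (1), with $\langle1+x^2,c_t\rangle$ locally bounded. It is *maximal* if $T=\infty$ or $M_2\to\infty$ as $t\uparrow T$. Maximal solutions exist for the kernels just mentioned (Section 7). We normalize $M_1(0)=1$, since any other positive mass reduces to this by rescaling $c$ and $t$.

### The profile

Following [1], put
$$U(x)=U(0)\exp\Big(-\kappa\int_0^x\frac{y\,dy}{y^\mu+y^\nu}\Big),\qquad\Phi=-U'=\frac{\kappa xU}{x^\mu+x^\nu},\qquad J_s=\int_0^\infty x^s\Phi\,dx.\tag{2}$$
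The constants $U(0)$ and $\kappa$ are fixed by $J_1=1$ and $J_\mu=J_\nu$. If $\mu=\nu$ we take $\kappa=1$.

If $\mu<\nu$, the condition $J_\mu=J_\nu$ reads
$$\int_0^\infty\frac{x^\theta-1}{x^\theta+1}\,x\exp\Big(-\kappa\int_1^x\frac{y\,dy}{y^\mu+y^\nu}\Big)dx=0 .$$
The left side decreases continuously and strictly from $+\infty$ to $-\infty$ as $\kappa$ runs over $(0,\infty)$, or over $(2,\infty)$ when $\nu=2$. So $\kappa$ exists and is unique.

Multiplying (2) by $x^{s-2}(x^\mu+x^\nu)$ and integrating gives
$$s\,(J_{s-\varepsilon}+J_{s-\delta})=\kappa J_s\qquad(s>0).\tag{3}$$
In particular $\kappa J_2=4J_\mu$. If $\nu=2$, then $\kappa=4$ and $\Phi\propto x^{1-\mu}(1+x^\delta)^{-1-4/\delta}$, which decays like $x^{-5}$.

### The result

**Theorem 1.** Assume (A1) and (A2). Let $c$ be any maximal solution on $[0,T)$ with $M_1(0)=1$.

**(a) Complete gelation.** We have $\dot M_2\asymp M_2^{\,h-2}$, so $T<\infty$ if and only if $\mu+\nu>3$. The mass $M_1$ equals $1$ on $[0,T)$. If $T<\infty$, then $\langle x\wedge1,c_t\rangle\to0$ as $t\uparrow T$, and every nonnegative continuation satisfying (1) has $M_1(t)=0$ for $t\ge T$.

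**(b) Dynamical scaling.** Assume also (A3), and let $\lambda(t)=M_2(t)/J_2$. Then
$$\lambda(t)\int_{(0,\infty)}f\big(x/\lambda(t)\big)\,c_t(dx)\longrightarrow\int_0^\infty f\,\Phi\,dx\qquad(t\uparrow T)$$
for every continuous $f$ with $|f|\le C(x+x^2)$. In the lattice case $|f|\le C(1+x^2)$ suffices.

**(c) Growth law.** Under (A3), with $\Gamma=\kappa J_\mu$,
$$\begin{aligned}\lambda(t)&\sim\big((3-h)\Gamma t\big)^{1/(3-h)}&&\text{if }h<3,\\ \log\lambda(t)&\sim\Gamma t&&\text{if }h=3,\\ \lambda(t)&\sim\big((h-3)\Gamma(T-t)\big)^{-1/(h-3)}&&\text{if }h>3.\end{aligned}$$

This proves the three predictions of [1] listed above. For these kernels, part (a) proves the conjecture of [3] and answers the question of [5]. For $\mu=\nu\ge1$ and finite second moment, part (b) also excludes an atom at the origin in the scaling limit, as conjectured in [2, Remark 1.5]. We obtain no rate of convergence, and we do not prove (b) for kernels that are merely comparable to $K_*$.

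**Method.** We use $\log M_2$ as a clock and show that rescaled solutions converge along subsequences to entire solutions of a nonlocal diffusion equation. We then show that there is only one entire solution.

For $\mu\le1$ this follows by comparison in the convex order, a known tool for martingale diffusions (see [6]). For $\mu>1$ the feedback variable $M_\nu/M_\mu$ is not monotone in that order. The main new ingredient is Proposition 9, which yields a comparison principle for this ratio. Its proof is in the spirit of total positivity [4], applied after conjugating the equation by a third-order differential operator.

## 2. A priori estimates

Constants $C$ may depend on $K$ and on the solution. We repeatedly use
$$\Delta_zf(x)=\int_{-z}^z(z-|u|)f''(x+u)\,du.\tag{4}$$
By (A1) and a cutoff argument, (1) extends to $f=f_1+f_2$ with $f_1\in C_b$, $f_2\in C^2$ and $f_2''$ bounded. Hence $N=c_t(E)$ and $M_1=1$ are conserved. Also, $\langle f,c_t\rangle$ is nondecreasing for convex $f$ of this form. On the lattice, $M_0$ is nonincreasing.

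Put $\ell=M_2$ and $\mathcal V=\iint V\,dc\,dc$, so that $\dot\ell=2\mathcal V$. Let $x_1=\min(1,1/(2N))$. For $0<x_0\le x_1$, at least half of the mass lies in $[x_0,\infty)$. Monotonicity of $x^{s-1}$ and Hölder's inequality give, respectively,
$$\int_{x\ge x_0}x^s\,dc\ge\tfrac12M_s\quad(s\ge1),\qquad\int_{x\ge x_0}x^s\,dc\ge2^{s-2}\ell^{s-1}\quad(s\le1).\tag{5}$$
On the lattice these integrals equal $M_s$.

For $s\in\{\mu,\nu\}$ we have $\int_{x>0}(1+x)^s\,dc\le CM_s$. This is clear on the lattice. In the continuum it holds because $s>1$, so that $M_s$ is nondecreasing. Therefore (A1) and (A2) give
$$\mathcal V\asymp M_\mu M_\nu\asymp\iint_{x,y>0}K_*(1+x,1+y)\,dc\,dc.\tag{6}$$

If $\ell$ were bounded, then $T=\infty$, and $\dot\ell$ would be bounded below by a positive constant. This is impossible, so $\ell\uparrow\infty$ as $t\uparrow T$.

From now on **we use $\sigma=\log\ell$ as time**. We write $\operatorname{Av}F(\sigma)=\int_{\sigma-1}^\sigma F$ and $m_s=M_s\ell^{1-s}$. The map $s\mapsto m_s$ is log-convex, and $m_1=m_2=1$. So $m_s\le1$ on $[1,2]$, and $m_s\ge1$ for $s\le1$.

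The diffusivity in the new time is $\alpha(x)=\frac{\ell}{2\mathcal V}\int V(x,y)\,c(dy)$. It satisfies
$$\langle\alpha,c\rangle=\frac\ell2,\qquad\alpha(x)\ge\frac{\ell^\delta x^\mu}{C(x_0)\,m_\mu}\quad\text{for }x\ge x_0.\tag{7}$$

**Lemma 2.** We have $m_\mu\asymp m_\nu\asymp1$. On the lattice, moreover, $m_0\le C$ and $\operatorname{Av}m_{-r}\le C$, where $r=\frac12\min(\delta,1)$.

*Proof.* Let $s\in(0,2)\setminus\{1\}$. By (4), Jensen's inequality and (7),
$$\frac1{s(s-1)}\frac{dM_s}{d\sigma}\ge\langle\alpha x^{s-2},c\rangle\ge\frac{\ell^\delta}{Cm_\mu}\int_{x\ge x_1}x^{s-\delta}\,dc.\tag{8}$$

On the lattice take $s=r$. We have $m_{r-\delta}/m_\mu\ge m_{-r}$. For $\mu\ge1$ this holds because $r-\delta=-r$ and $m_\mu\le1$. For $\mu<1$ it is the log-convexity inequality $m_{\mu-3/2}\,m_1\ge m_{-1/2}\,m_\mu$. Hence
$$\frac{dm_r}{d\sigma}\le m_r-C^{-1}m_{-r},\qquad m_{-r}\ge m_r^{(1+r)/(1-r)} .$$
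So $m_r$ is bounded, and then so is $\operatorname{Av}m_{-r}$. Since $M_0$ is nonincreasing, $m_0\le e\operatorname{Av}m_0\le e\operatorname{Av}m_{-r}\le C$.

Thus $m_\mu,m_\nu\le C$ in all cases. For $s\in(1,2)$, (8) and (5) now give
$$\frac{dm_s}{d\sigma}\ge C^{-1}\min(1,m_{s-\delta})-m_s .$$
Induction in steps of length $\delta$, starting from $s\le1$, shows that each $m_s$ with $s<2$ is bounded below. ∎

**Lemma 3.** For $0<\eta<1$, $\ \limsup_{\sigma\to\infty}\int_{x\le\eta\ell}x\,dc\le C\eta^{\delta/2}$.

*Proof.* On the lattice the integral is at most $\eta m_0$.

In the continuum, let $\chi(0)=0$ and $\chi'(x)=(R^\delta-x^\delta)_+/\delta$. Then $\chi$ is concave and $0\le\chi\le R^\delta x/\delta$. By (4), $\Delta_z\chi(x)\le-\frac12z^2x^{1-\mu}$ for $x\le R$. Testing with $\chi$ and using (7), we get for fixed $R$
$$\operatorname{Av}\int_{[x_0,R]}x\,dc\le C(x_0)\,(Re^{-\sigma})^\delta .$$
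The mass below $x_0$ is at most $Nx_0$. Taking $R=1$ and $x_0$ arbitrarily small shows that the averaged mass in $(0,1]$ tends to $0$. Taking $x_0=x_1$ and $R=\sqrt\eta\,e^\sigma$ then bounds the averaged mass in $(0,R]$ by $C\eta^{\delta/2}+o(1)$.

Finally,
$$x\,1_{x\le\eta e^\sigma}\le x\wedge\eta e^\sigma\le x\,1_{x\le R}+\sqrt\eta\,x .$$
With $\sigma$ fixed, the integral of the middle function is nonincreasing in time. So its value at $\sigma$ is at most its average over $[\sigma-1,\sigma]$. Since $\delta<1$, the claim follows. ∎

**Proof of Theorem 1(a).** By (6) and Lemma 2, $\dot\ell\asymp\ell^{h-2}$. Next,
$$\langle x\wedge1,c\rangle\le\int_{x\le\eta\ell}x\,dc+(\eta\ell)^{-1},$$
so the left side tends to $0$ by Lemma 3. Since $x\wedge1$ is bounded and concave, its integral is nonincreasing along every continuation. It therefore vanishes for $t\ge T$. ∎

From now on we assume (A3). Put
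$$\alpha_*(x)=\frac\ell4\Big(\frac{x^\nu}{M_\nu}+\frac{x^\mu}{M_\mu}\Big),\qquad\zeta=\Big|\frac{\mathcal V}{2M_\mu M_\nu}-1\Big|+\sup_{x\in E,\ x\ge\sqrt\ell}\Big|\frac{\alpha(x)}{\alpha_*(x)}-1\Big| .$$

**Lemma 4.** The function $\zeta$ is bounded, and $\operatorname{Av}\zeta\to0$. For $X\ge1$,
$$\limsup_{\sigma\to\infty}\ \ell^{-1}\int_{x\ge X\ell}x^2\,dc\le CX^{-1/2}.$$

*Proof.* For $Y\ge1$ let
$$e_Y=\max_{s\in\{\mu,\nu\}}M_s^{-1}\int_{0<y\le Y}(1+y)^s\,dc\le C.$$
Split the integrals defining $\alpha$ and $\mathcal V$ at $Y$, and use (A1) and (6). For $\ell\ge Y^2$ this gives
$$\zeta\le C\sup_{x,y\ge Y}|V/K_*-1|+Ce_Y.\tag{9}$$
In the continuum, $e_Y\to0$ because $M_\mu,M_\nu\to\infty$. On the lattice, $e_Y\le C(Y)\,m_{-r}\,\ell^{-r-\mu}$. In both cases $\operatorname{Av}e_Y\to0$, so (A3) gives $\operatorname{Av}\zeta\to0$.

For the tail, define $\psi_R$ by $\psi_R(0)=\psi_R'(0)=0$ and $\psi_R''=\min(\sqrt{x/R},1)$. The function $\psi_R''$ is concave, and $\psi_R''(ux)\ge\sqrt u\,\psi_R''(x)$ for $u\le1$. Hence
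$$\Delta_z\psi_R\le z^2\psi_R'',\qquad x^2\psi_R''\le\tfrac{15}4\psi_R.\tag{10}$$

By Lemma 2 there is $X_0$ such that $\alpha_*(x)\le0.26\,x^2$ for $x\ge X_0\ell$. (When $\nu=2$, the first term of $\alpha_*$ is exactly $x^2/4$.) Split $\langle\alpha\psi_R'',c\rangle$ at $X_0\ell$ and use (7) and (10). For large $\sigma$,
$$\frac d{d\sigma}\langle\psi_R,c\rangle\le0.975\,(1+\zeta)\langle\psi_R,c\rangle+C\ell^{3/2}R^{-1/2}.$$
Grönwall's lemma gives $\langle\psi_R,c\rangle\le C\ell^{0.99}+C\ell^{3/2}R^{-1/2}$, with $C$ independent of $R$. Take $R=X\ell$ and use (10) again. ∎

## 3. Entire solutions

For $R>0$ define the rescaling $\mathcal S_R$ by $\langle f,\mathcal S_Rc\rangle=R\int_{(0,\infty)}f(x/R)\,dc$. Let $s_*=0$ on the lattice and $s_*=1-\delta/4$ in the continuum.

An *entire solution* is a vaguely continuous family $(\gamma_\sigma)_{\sigma\in\mathbb R}$ of nonnegative measures on $(0,\infty)$ with two properties. First, its moments satisfy
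$$M_1=1,\qquad M_2=e^\sigma,\qquad M_s\le Ce^{(s-1)\sigma}\quad\text{for }s\in\{s_*,\tfrac94\}.\tag{11}$$
Second, in the sense of distributions on $\mathbb R\times(0,\infty)$,
$$\partial_\sigma\gamma=(a\gamma)'',\qquad a=Ax^\nu+Bx^\mu,\qquad A=\frac{e^\sigma}{4M_\nu},\quad B=\frac{e^\sigma}{4M_\mu}.\tag{12}$$

By log-convexity, $M_s\asymp e^{(s-1)\sigma}$ for $s_*\le s\le9/4$. Hence $A\asymp e^{\varepsilon\sigma}$ and $B\asymp e^{\delta\sigma}$. For $s_*<s<9/4$, the moment $M_s$ is continuous in $\sigma$. So $A$ is always continuous, and $B$ is continuous if $\mu>0$.

**Lemma 5.** Let $\sigma_j\to\infty$, $R_j=e^{\sigma_j}$ and $\gamma^j_\sigma=\mathcal S_{R_j}c(\sigma_j+\sigma)$. A subsequence converges vaguely, for each $\sigma$, to an entire solution. The moments $M_s$ converge for $1\le s\le2$. On the lattice they also converge for $0<s<1$, and $M_0$ converges in $L^1_{\rm loc}(d\sigma)$.

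*Proof.* Let $f\in C_c^\infty(0,\infty)$. Taylor's formula, (A1) and (6) give, locally uniformly in $\sigma$,
$$\frac d{d\sigma}\langle f,\gamma^j_\sigma\rangle=R_j^{-1}\langle\alpha\,f''(\cdot/R_j),c\rangle+O(R_j^{-1}).$$
The right side is locally bounded, by (7). The Arzelà–Ascoli theorem therefore gives a vaguely continuous limit along a subsequence.

Lemmas 2–4 give the stated convergence of moments and the bounds (11). By Lemma 4 we may replace $\alpha$ by $\alpha_*$, with an error tending to $0$ in $L^1_{\rm loc}$. Finally,
$$R_j^{-2}\alpha_*(R_jx)=\frac{e^\sigma}4\Big(\frac{x^\nu}{M_\nu(\gamma^j_\sigma)}+\frac{x^\mu}{M_\mu(\gamma^j_\sigma)}\Big).$$
The denominators are locally bounded below, so the limit satisfies (12). ∎

Write $\Phi_\lambda(x)=\lambda^{-2}\Phi(x/\lambda)$. Its moments are $J_s\lambda^{s-1}$. Sections 4 and 5 prove the following Liouville theorem.

**Theorem 6.** Every entire solution satisfies $\gamma_\sigma=\Phi_{e^\sigma/J_2}$.

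## 4. Linear comparison, and Theorem 6 for $\mu\le1$

Fix an entire solution $\gamma$. Define
$$\lambda_0(\sigma)=\Big(\kappa\varepsilon\int_{-\infty}^\sigma A\Big)^{1/\varepsilon}\ \text{ if }\varepsilon>0,\qquad\lambda_0(\sigma)=e^\sigma/J_2\ \text{ if }\varepsilon=0 .$$
When $\varepsilon=0$ we have $A=1/4$ and $\kappa=4$. So in both cases $\lambda_0\asymp e^\sigma$ and $d\lambda_0/d\sigma=\kappa A\lambda_0^{1-\varepsilon}$. Write
$$a=A\,(x^\nu+\rho\,\lambda_0^\theta x^\mu),\qquad\rho=\frac{M_\nu}{M_\mu\lambda_0^\theta}\asymp1 .$$
Our goal is to show that $\rho\equiv1$.

We have $\langle f,\Phi_\lambda\rangle=\int f'(\lambda x)U\,dx$. So (2) gives
$$\kappa\lambda\,\partial_\lambda\langle f,\Phi_\lambda\rangle=\langle(\lambda^\varepsilon x^\nu+\lambda^\delta x^\mu)f'',\Phi_\lambda\rangle.$$
For each constant $L>0$, the family $\Phi_{L\lambda_0}$ therefore solves the linear equation in (12) with the coefficient
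$$a_L=A\,(L^\varepsilon x^\nu+L^\delta\lambda_0^\theta x^\mu).$$

### Backward solutions

Let $D=x\partial_x$. Call a coefficient $\hat a=\hat Ax^\nu+\hat Bx^\mu$ *admissible* if $\hat A\asymp e^{\varepsilon\sigma}$ and $\hat B\asymp e^{\delta\sigma}$ are continuous, and $\hat A\equiv1/4$ when $\varepsilon=0$. Every $a_L$ is admissible, and so is $a$ when $\mu>0$.

**Lemma 7.** Let $\hat a$ be admissible and $\sigma_1\in\mathbb R$. Let $f^0$ and $s$ be one of the following:

1. $f^0$ is convex and vanishes near $0$, $(f^0)''\in C_c^\infty$, and $s=1$;
2. $\mu>1$, $s\in\{\mu,\nu\}$, and $f^0=x^s$.

Then $\partial_\sigma f+\hat af''=0$ has a solution for $\sigma\le\sigma_1$ with $f_{\sigma_1}=f^0$. It is smooth and convex in $x$, and $f\ge f^0$. For every $k$, locally uniformly in $\sigma$,
$$|D^kf|\le C_k(x+x^s).\tag{13}$$
If $\beta_\sigma,\tilde\beta_\sigma$ are nonnegative measures with $M_1=1$ and $M_2\le Ce^\sigma$, then
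$$\langle f_\sigma,\beta_\sigma-\tilde\beta_\sigma\rangle\to0\qquad(\sigma\to-\infty).\tag{14}$$

*Proof. Existence and (13).* Put $\tau=\sigma_1-\sigma$, $\xi=\log x$ and $w=f/x$. The equation becomes
$$\partial_\tau w=b\,(D^2+D)w,\qquad b=\hat Ax^{-\varepsilon}+\hat Bx^{-\delta}.$$
Work on a bounded time interval, and replace $b$ by $b_n(\xi)=b(n\tanh(\xi/n))$. Uniformly in $n$, we have $|D^kb_n|\le C_kb_n$ and $b_n\le C(1+x^{-2})$.

The new problem is uniformly parabolic. It has a classical solution whose $\xi$-derivatives grow at most exponentially in $|\xi|$, so the maximum principle applies to them. The function $H=(D^2+D)w=xf''$ satisfies $\partial_\tau H=(D^2+D)(b_nH)$, and hence $H\ge0$.

For uniform bounds we use Bernstein's method. Let $\mathcal L=\partial_\tau-b_n(D^2+D)$. Then $\mathcal Lw=0$, and for $k\ge1$,
$$|\mathcal LD^kw|\le Cb_n\sum_{i=1}^{k+1}|D^iw|.$$
Put $Z=\sum_{k=0}^m\eta^k(D^kw)^2$ and $q_i=\eta^{(i-1)/2}|D^iw|$. For small $\eta$,
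$$\mathcal LZ\le b_n\,(-2+C\sqrt\eta)\sum_{i=1}^{m+1}q_i^2\le0 .$$
For large $C$, the function $Ce^{C\tau}(1+x^2)^{s-1}$ is a supersolution that dominates $Z$ initially. This proves (13) uniformly in $n$. A diagonal subsequence converges to the desired solution. Convexity gives $\partial_\tau f\ge0$, so $f\ge f^0$.

*Proof of (14).* The function $p=Dw\ge0$ satisfies $\partial_\tau p=\mathcal Pp$, where $\mathcal Pp=D\big(b(D+1)p\big)$. On powers,
$$\mathcal Px^q=(q+1)\big[(q-\varepsilon)\hat Ax^{-\varepsilon}+(q-\delta)\hat Bx^{-\delta}\big]x^q.$$
Choose $q\in(0,\frac14]$ no larger than any positive number among $\varepsilon,\delta,1-\varepsilon,1-\delta$. Then
$$\mathcal Px^q\le\tfrac14q(1+q)\,x^q,\qquad\mathcal Px\le\tfrac34x+Ce^{(1-q)\sigma}x^q .$$
To check the second bound, consider the term with exponent $d\in\{\varepsilon,\delta\}$.

- If $d\ge1$, it is nonpositive.
- If $d=0$, it equals $x/2$.
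- Otherwise it is at most $C(e^\sigma/x)^dx\le x/8+C'e^{(1-q)\sigma}x^q$.

Hence $\bar p=e^{-3\sigma/4}x+C_1e^{-q\sigma/2}x^q$ is a supersolution on $\sigma\le\sigma_1$ if $C_1$ is large.

At $\sigma_1$ we have $p\le C\bar p$. The maximum principle propagates this bound to all $\sigma\le\sigma_1$. Indeed, on bounded time intervals $e^{C\tau}(x^{-1}+x^2)$ is a strict supersolution that grows faster than $p$ at both ends. Integrating in $x$,
$$0\le w(x)-w(0+)\le C\big(e^{-3\sigma/4}x+e^{-q\sigma/2}x^q\big).$$
Integration against the probability measure $x\beta_\sigma$ gives
$$\langle f_\sigma,\beta_\sigma\rangle=w_\sigma(0+)+O(e^{\sigma/4}+e^{q\sigma/2}).$$
The same holds for $\tilde\beta_\sigma$. ∎

### Duality

Let $(\beta,\tilde a)$ be either $(\gamma,a)$ or $(\Phi_{L\lambda_0},a_L)$, and let $f$ be as in Lemma 7. If $\tilde a-\hat a$ has one sign, then
$$\langle f_\sigma,\beta_\sigma\rangle\Big|_{\sigma'}^{\sigma''}=\int_{\sigma'}^{\sigma''}\langle(\tilde a-\hat a)f'',\beta_\sigma\rangle\,d\sigma.\tag{15}$$

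To prove this, cut $f$ off on $[\eta,2\eta]$ and on $[R,2R]$. By (13), the two errors are at most
$$\frac C\eta\iint_{[\eta,2\eta]}\tilde a\,d\beta\,d\sigma\qquad\text{and}\qquad C\iint_{x\ge R}\tilde a\,d\beta\,d\sigma .$$
The second tends to $0$ because $\langle\tilde a,\beta\rangle$ is locally bounded.

For the first, take a smooth concave $\chi$ that equals $x$ near $0$, is constant near $\infty$, and has $\chi''<0$ on $[1,2]$. Test the equation with $x-\eta\chi(x/\eta)$, which vanishes near $0$, and use $M_1=1$. This bounds the first error by $C\langle\eta\chi(\cdot/\eta),\beta_{\sigma'}\rangle$, which tends to $0$. Monotone convergence on the right side completes the proof of (15).

**Lemma 8.** Suppose $a\le a_L$ for $\sigma\le\sigma_1$. Then, at time $\sigma_1$,
$$\langle(x-k)_+,\gamma\rangle\le\langle(x-k)_+,\Phi_{L\lambda_0}\rangle\quad\text{for all }k>0.$$
Consequently $M_s\le J_s(L\lambda_0)^{s-1}$ for $1\le s\le2$, and $M_s\ge J_s(L\lambda_0)^{s-1}$ for $0\le s\le1$. If $a\ge a_L$, all these inequalities are reversed. If $a=a_L$, then $\gamma=\Phi_{L\lambda_0}$.

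*Proof.* Apply Lemma 7 with $\hat a=a_L$ and data of the first kind. By (15), $\langle f,\gamma-\Phi_{L\lambda_0}\rangle$ is nonincreasing. By (14), it vanishes at $-\infty$. Now let $f^0$ approximate $(x-k)_+$.

For $1<s\le2$, the function $x^s$ is a positive mixture of the functions $(x-k)_+$. For $0<s<1$ it is a positive mixture of the functions $x\wedge k=x-(x-k)_+$. For $s=0$ use $(x\wedge k)/k\uparrow1$ as $k\downarrow0$. The case $a\ge a_L$ is symmetric, and the integrals of the functions $(x-k)_+$ determine the measure. ∎

If $\rho\equiv1$, Lemma 8 gives $\gamma=\Phi_{\lambda_0}$, and $M_2=e^\sigma$ forces $\lambda_0=e^\sigma/J_2$. So $\rho\equiv1$ implies Theorem 6. This settles the case $\mu=\nu$, and we now assume $\mu<\nu$.

### Proof that $\rho\equiv1$ when $\mu\le1$

Suppose first that $\varepsilon>0$. Put $L_+^\delta=\max(1,\sup\rho)$ and $L_-^\delta=\min(1,\inf\rho)$. Then $a_{L_-}\le a\le a_{L_+}$. By Lemma 8, $M_s/(J_s\lambda_0^{s-1})$ lies between $L_-^{s-1}$ and $L_+^{s-1}$.

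Since $J_\mu=J_\nu$, all values of $\rho$, together with the number $1$, lie in an interval whose endpoints have ratio $(L_+/L_-)^{|\nu-1|+1-\mu}$. Thus
$$(L_+/L_-)^{2-\mu}\le(L_+/L_-)^{|\nu-1|+1-\mu}.$$
As $|\nu-1|<1$, this forces $L_+=L_-=1$.

Now suppose that $\varepsilon=0$. Then $\rho=J_\mu\lambda_0^{\mu-1}/M_\mu$. With $L^\delta=\sup\rho$ we have $a\le a_L$, so Lemma 8 gives $L^{2-\mu}\le L^{1-\mu}$. Hence $\sup\rho\le1$. In the same way, $\inf\rho\ge1$. ∎

## 5. Theorem 6 for $\mu>1$

In this section $0\le\varepsilon<\delta<1$. Let $f$ and $g$ be the backward solutions of Lemma 7 with
$$\hat a=a,\qquad\sigma_1=0,\qquad f_0=x^\nu,\qquad g_0=x^\mu.$$
For $\lambda>0$ define
$$\mathcal I_1(u)=\frac{\langle x^\mu u'',\Phi_\lambda\rangle}{\langle u,\Phi_\lambda\rangle},\qquad\mathcal I_2(u)=\frac{\langle(x^\nu+\lambda^\theta x^\mu)u'',\Phi_\lambda\rangle}{\langle u,\Phi_\lambda\rangle}.$$

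**Proposition 9.** For all $\sigma\le0$, $\lambda>0$ and $i=1,2$, we have $\mathcal I_i(f_\sigma)>\mathcal I_i(g_\sigma)$.

The proof combines a property of the profile (Lemma 10) with a property of backward solutions (Lemma 11).

### 5.1 A property of the profile

Put $\omega=x^\theta/(1+x^\theta)$ and $S=x\Phi/U=\kappa x^\varepsilon\omega$, and define
$$Q_1=(1-\omega)(S-1+\theta\omega),\qquad Q_2=S-1 .$$
For $u$ satisfying (13), integration by parts using (2) gives
$$\langle u,\Phi\rangle=\int u'U,\qquad\langle x^\mu u'',\Phi\rangle=\kappa\int u'Q_1U,\qquad\langle(x^\nu+x^\mu)u'',\Phi\rangle=\kappa\int u'Q_2U.\tag{16}$$

The function $Q_2$ is strictly increasing. For $Q_1$ we compute
$$DQ_1=\omega(1-\omega)\big[\kappa x^\varepsilon(\delta-2\theta\omega)+\theta(1+\theta-2\theta\omega)\big].$$
The bracket is positive while $2\theta\omega\le\delta$, and strictly decreasing afterwards. So each $Q_i$ increases strictly on some interval $(0,x_*)$ and decreases strictly on $(x_*,\infty)$, where $x_*=\infty$ is allowed.

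Let $\bar Q(s)$ be the mean of $Q_1$ with respect to the weight $x^{s-1}U$. Formula (16) also holds for $u=x^s$ with $1<s<4$. Together with (3), it gives
$$\bar Q(s)=\frac{s(s-1)J_{s-\delta}}{\kappa J_s}=(s-1)\Big(1-s\,\frac{J_{s-\varepsilon}}{\kappa J_s}\Big).$$
By log-convexity, $J_{s-\varepsilon}/(\kappa J_s)$ is nonincreasing in $s$. It equals $1/4$ at $s=2$, because $J_\mu=J_\nu$. Since $0<\delta<1$,
$$\bar Q(2+\delta)\ge\frac{(1+\delta)(2-\delta)}4>\frac12=\bar Q(2).$$
By continuity we can fix $s_1\in(2,3-\delta)$ such that
$$\bar Q(s_2)>\bar Q(s_1),\qquad\text{where }s_2=s_1+\delta.\tag{17}$$
We also put $s_0=s_1-\delta$, so that $s_0>\mu$.

**Lemma 10.** Let $\pi=x^{s_1-1}U$. For $Q=Q_1$ and $Q=Q_2$, the function
$$\widehat Q(z)=\frac{\int_0^z(z^\delta-x^\delta)\,Q\,\pi\,dx}{\int_0^z(z^\delta-x^\delta)\,\pi\,dx}$$
is strictly increasing on $(0,\infty)$.

*Proof.* Subtract a constant from $Q$ so that $\int Q\pi=0$. Then $\int x^\delta Q\pi>0$. For $Q_1$ this is (17), and for $Q_2$ it follows from monotonicity.

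Let $I(z)=\int_0^zQ\pi$ and $\Pi(z)=\int_0^z\pi$. Then
$$\widehat Q(z)=\frac{\int_0^zI\,d(x^\delta)}{\int_0^z\Pi\,d(x^\delta)},\qquad\int_0^\infty I\,d(x^\delta)=-\int_0^\infty x^\delta Q\pi<0 .$$
The successive signs of $Q$ form a subsequence of $(-,+,-)$. Also $I(0)=I(\infty)=0$, and $I$ is negative somewhere. So there is $z_0\in(0,\infty]$ such that $I<0$ on $(0,z_0)$ and $I\ge0$ on $[z_0,\infty)$.

On $(0,z_0)$ we have $Q>I/\Pi$. This is clear for $z\le x_*$. For $z>x_*$ we even have $Q(z)>0$, since otherwise $I(z)=-\int_z^\infty Q\pi>0$. Thus $I/\Pi$ increases strictly on $(0,z_0)$. So does $\widehat Q$, which is its weighted running average.

On $[z_0,\infty)$ the numerator of $\widehat Q$ is nondecreasing with a negative limit, so it is negative. The denominator is positive and strictly increasing. Hence $\widehat Q$ increases strictly there too. ∎

### 5.2 A property of backward solutions

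Let $P(D)=D(s_1-D)(s_2-D)$, and put $F=P(D)f$ and $G=P(D)g$.

If $v=o(x^{s_i})$ at infinity, then
$$v(x)=x^{s_i}\int_x^\infty\big((s_i-D)v\big)(z)\,z^{-s_i-1}\,dz.\tag{18}$$
Applying this twice, we obtain for $u=f,g$
$$Du(x)=\frac1\delta\int_x^\infty x^{s_1}(z^\delta-x^\delta)\,\big(P(D)u\big)(z)\,z^{-s_2-1}\,dz.\tag{19}$$

**Lemma 11.** For every $\sigma\le0$ we have $G>0$, and $F/G$ is nondecreasing and nonconstant in $x$.

*Proof.* We use the time $\tau=-\sigma$, on an arbitrary bounded interval.

*Step 1: the conjugated equation.* For $\mathcal J=\{1,2\}$ or $\mathcal J=\{0,1,2\}$, let $P_{\mathcal J}(s)=s\prod_{i\in\mathcal J}(s_i-s)$. For $d\in\{\varepsilon,\delta\}$,
$$P_{\mathcal J}(D)\,(x^{2-d}u'')=x^{-d}\,D(D-1)\,P_{\mathcal J}(D-d)\,u .$$
Partial fractions give
$$r_d(s):=\frac{s(s-1)P_{\mathcal J}(s-d)}{P_{\mathcal J}(s)}=(s-1)(s-d)\prod_{i\in\mathcal J}\frac{s_i+d-s}{s_i-s}=q_d(s)+\sum_{i\in\mathcal J}\frac{n_{i,d}}{s_i-s}.$$
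Here $q_d$ is a monic quadratic polynomial, and
$$n_{i,d}=d\,(s_i-1)(s_i-d)\prod_{j\in\mathcal J\setminus\{i\}}\frac{s_j-s_i+d}{s_j-s_i}\ge0,$$
because $|s_j-s_i|\ge\delta\ge d$.

Let $u\in\{f,g\}$, and suppose its growth exponent $s$ in (13) satisfies $s<\min_{\mathcal J}s_i$. By (18), $v=P_{\mathcal J}(D)u$ solves $\partial_\tau v=\mathcal Mv$, where
$$\mathcal Mv=\big[Ax^{-\varepsilon}q_\varepsilon(D)+Bx^{-\delta}q_\delta(D)\big]v+\sum_{i\in\mathcal J}k_i(x)\int_x^\infty v(z)\,z^{-s_i-1}dz$$
and
$$k_i(x)=An_{i,\varepsilon}\,x^{s_i-\varepsilon}+Bn_{i,\delta}\,x^{s_i-\delta}\ge0 .$$

For $p<\min_{\mathcal J}s_i$ we have $\mathcal Mx^p=\big(Ar_\varepsilon(p)x^{-\varepsilon}+Br_\delta(p)x^{-\delta}\big)x^p$. Choose $p\in(\delta,1)$ and $p'\in(s,\min_{\mathcal J}s_i)$, and put
$$\Lambda=e^{C\tau}(x^p+x^{p'}).$$
Since $r_\varepsilon(p)$ and $r_\delta(p)$ are negative, $\mathcal M\Lambda<0$ near $x=0$. Away from $0$, $\mathcal M\Lambda/\Lambda$ is bounded. So $\partial_\tau\Lambda>\mathcal M\Lambda$ if $C$ is large. By (13), $v=o(\Lambda)$ at $0$ and at $\infty$, uniformly in $\tau$.

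*Step 2: the shape of $G$.* Take $\mathcal J=\{0,1,2\}$ and $u=g$, which is allowed because $\mu<s_0$. Then $v=(s_0-D)G$ is positive at $\tau=0$.

Let $\eta>0$. At a first zero of $v+\eta\Lambda$ we would have
$$0\ge\partial_\tau(v+\eta\Lambda)>\mathcal M(v+\eta\Lambda)\ge0 ,$$
which is impossible. Letting $\eta\to0$ gives $v\ge0$.

Thus $x^{-s_0}G$ is nonincreasing, and it tends to $0$ at infinity. If $G$ vanished at some point, it would vanish from that point on. By (19) so would $Dg$, contradicting $g\ge x^\mu$. Hence $G>0$.

From now on take $\mathcal J=\{1,2\}$ and $p'\in(2,s_1)$. All exponents in $k_1$ and $k_2$ are at least $s_0$. Therefore
$$k_i/G\ \text{ is nondecreasing in }x\qquad(i=1,2).\tag{20}$$

*Step 3: a two-point maximum principle.* For $\eta>0$ let $\phi_\pm=(F\pm\eta\Lambda)/G$. Then $\phi_\pm\to\pm\infty$ at both ends, uniformly in $\tau$. We claim that
$$\phi_-(y)<\phi_+(x)\quad\text{whenever }y\le x.$$
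This holds at $\tau=0$, where $F/G$ is a positive multiple of $x^\theta$.

If the claim fails, there is a first time $\tau>0$ at which $\phi_-(y)=\phi_+(x)=m$ for some $y<x$. Put $v_\pm=F\pm\eta\Lambda-mG$. At that time:

- $v_-\le0$ on $(0,x]$, with equality at $y$;
- $v_+\ge0$ on $[y,\infty)$, with equality at $x$;
- $v_-<v_+$ everywhere.

So the differential part of $\mathcal Mv_-(y)$ is nonpositive, and that of $\mathcal Mv_+(x)$ is nonnegative. Put $W_i=\int_x^\infty v_+z^{-s_i-1}dz\ge0$. Then $\int_y^\infty v_-z^{-s_i-1}dz\le W_i$. Using (20),
$$\partial_\tau\phi_-(y)=\frac{\partial_\tau v_-(y)}{G(y)}<\sum_i\frac{k_i(y)}{G(y)}W_i\le\sum_i\frac{k_i(x)}{G(x)}W_i<\frac{\partial_\tau v_+(x)}{G(x)}=\partial_\tau\phi_+(x).$$
This contradicts the choice of the first time. Letting $\eta\to0$ shows that $F/G$ is nondecreasing.

Finally, if $F/G$ were constant, (19) would make $f$ a multiple of $g$. This is impossible, because $f\ge x^\nu$ and $g\le C(x+x^\mu)$. ∎

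**Proof of Proposition 9.** The conclusions of Lemma 11 and formula (19) are invariant under dilations of $x$. So we may take $\lambda=1$.

Let $W(z)=\delta^{-1}z^{-s_2-1}\int_0^z(z^\delta-x^\delta)\pi\,dx$, which is positive. Insert (19) into (16); the bound (13) justifies Fubini's theorem. This gives
$$\mathcal I_i(f)=\kappa\,\frac{\int\widehat Q_i\,(F/G)\,GW}{\int(F/G)\,GW},\qquad\mathcal I_i(g)=\kappa\,\frac{\int\widehat Q_i\,GW}{\int GW}.$$
The denominators are $\langle f,\Phi\rangle>0$ and $\langle g,\Phi\rangle>0$. By Lemmas 10 and 11, $\widehat Q_i$ and $F/G$ have strictly positive covariance under the weight $GW$. This is the required inequality. ∎

### 5.3 Proof that $\rho\equiv1$

Suppose $\sup\rho=L^\theta$ with $L>1$. We first reduce to the case where the supremum is attained.

Choose $\sigma_j$ with $\rho(\sigma_j)\to L^\theta$. The translates $\mathcal S_{e^{\sigma_j}}\gamma_{\sigma_j+\sigma}$ are entire solutions with the same constant in (11), and their ratios are $\rho(\sigma_j+\cdot)$. As in Lemma 5, a subsequence converges to an entire solution. The moments $M_\mu$ and $M_\nu$ converge pointwise by (11), and $\lambda_0$ converges by dominated convergence. We may therefore assume that
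$$\rho\le\rho(0)=L^\theta.$$

Let $\lambda=L\lambda_0(\sigma)$ and
$$\mathcal R(\sigma)=\log\frac{\langle f_\sigma,\Phi_\lambda\rangle}{\langle g_\sigma,\Phi_\lambda\rangle},\qquad\sigma\le0 .$$
Since $J_\mu=J_\nu$, we have $\mathcal R(0)=\log\big(L^\theta\lambda_0(0)^\theta\big)$.

By (15), $\langle f_\sigma,\gamma_\sigma\rangle$ and $\langle g_\sigma,\gamma_\sigma\rangle$ are constant. So (14) gives
$$\mathcal R(-\infty)=\log\frac{M_\nu(\gamma_0)}{M_\mu(\gamma_0)}=\log\big(\rho(0)\lambda_0(0)^\theta\big)=\mathcal R(0).\tag{21}$$

On the other hand,
$$a_L-a=A(L^\varepsilon-1)(x^\nu+\lambda^\theta x^\mu)+A\lambda_0^\theta(L^\theta-\rho)\,x^\mu\ge0 .$$
Applying (15) to $\Phi_\lambda$ gives
$$\frac{d\mathcal R}{d\sigma}=A(L^\varepsilon-1)\big[\mathcal I_2(f)-\mathcal I_2(g)\big]+A\lambda_0^\theta(L^\theta-\rho)\big[\mathcal I_1(f)-\mathcal I_1(g)\big].$$
Both brackets are positive by Proposition 9.

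If $\varepsilon>0$, then $\mathcal R$ is strictly increasing, which contradicts (21).

If $\varepsilon=0$, then (21) forces $\rho\equiv L^\theta$ on $(-\infty,0]$, so $a=a_L$ there. Lemma 8 gives $\gamma_0=\Phi_{L/J_2}$, whose second moment is $L$. This contradicts $M_2(\gamma_0)=1$.

Hence $\sup\rho\le1$. If $\inf\rho=L^\theta$ with $L<1$, the same argument applies with $a_L-a\le0$ and $d\mathcal R/d\sigma\le0$. So $\rho\equiv1$, and Theorem 6 is proved. ∎

## 6. Proof of Theorem 1(b) and (c)

By Lemma 5 and Theorem 6, for every sequence $\sigma_j\to\infty$ the measures $\gamma^j_\sigma$ converge vaguely to $\Phi_{e^\sigma/J_2}$. The moments $M_1$ and $M_2$ converge as well.

On the lattice, the functions $\sigma\mapsto M_0(\gamma^j_\sigma)$ are monotone and converge in $L^1_{\rm loc}$ to a continuous function. So they converge pointwise. Taking $\sigma=0$ and rescaling by $J_2$ proves (b).

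Next, $e_Y\to0$ for each $Y$. In the continuum this was shown in Lemma 4. On the lattice, (b) gives $c((0,Y])=o(M_0)$, and $M_0\le M_\mu\le M_\nu$.

By (9), $\zeta\to0$, so $\mathcal V\sim2M_\mu M_\nu$. Together with (b), this yields
$$J_2\dot\lambda=2\mathcal V\sim4J_\mu^2\,\lambda^{h-2}.$$
Since $\kappa J_2=4J_\mu$, we get $\dot\lambda\sim\Gamma\lambda^{h-2}$. Integration proves (c). ∎

## 7. Existence of maximal solutions

For EDG, local existence with finite second moment is proved in [7]. For completeness we give the standard argument in our setting. Uniqueness is not needed, since Theorem 1 applies to every maximal solution.

**Proposition 12.** Assume (A1), and assume that $(x,y)\mapsto K(x,y,\cdot)$ is narrowly continuous. Then every nonnegative $c_0$ with $\langle1+x^2,c_0\rangle<\infty$ is the initial value of a maximal solution.

*Proof.* Multiply $K$ by continuous cutoffs $\chi(x/n)\chi(y/n)$. Equation (1) becomes a locally Lipschitz equation on finite measures that preserves positivity and $N$. So it has a global solution $c^n$.

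By (A1),
$$\frac d{dt}\langle1+x^2,c^n\rangle\le C\langle1+x^2,c^n\rangle^2.$$
This bounds $M_2(c^n)$ on an interval whose length depends only on $N+M_2(0)$. On that interval, (10) gives
$$\frac d{dt}\langle\psi_R,c^n\rangle\le C\big(\langle\psi_R,c^n\rangle+R^{-1/2}\big).$$
Since $\langle\psi_R,c_0\rangle\to0$ as $R\to\infty$, the function $x^2$ is uniformly integrable.

For $f\in C_b$, the function $\int\Delta_zf(x)K(x,y,dz)$ is continuous and bounded by $C(1+x^2)(1+y^2)$. The Arzelà–Ascoli theorem therefore gives a subsequence converging to a local solution. Repeating the construction, we obtain a solution for which either $T=\infty$ or $M_2\to\infty$. ∎
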